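# Finitely many cutpoints: a proof by total probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** James, Lyons and Peres showed that the birth-and-death chain with resistances $r_k\asymp k^{-1}(\log k)^{-\beta}$, $\beta>1$, is transient but almost surely has only finitely many cutpoints. We give a simpler proof. A path stopped on reaching a new level always has a first cutpoint beyond a given lower site, so the probabilities of its possible positions sum to one. Averaging this identity over the level proves the theorem.

## 1. The theorem and its known proofs

Given positive numbers $r_1,r_2,\dots$, let $(S_m)$ be the Markov chain on $\{1,2,\dots\}$ with a fixed starting state, with $p(1,2)=1$, and with

$$
p(k,k+1)=\frac{r_{k-1}}{r_{k-1}+r_k},\qquad p(k,k-1)=\frac{r_k}{r_{k-1}+r_k}\qquad(k\ge2).
$$

A state $k$ is a **cutpoint** if, for some $m$, we have $S_m=k$ and the sets $\{S_0,\dots,S_m\}$ and $\{S_{m+1},S_{m+2},\dots\}$ are disjoint.

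**Theorem 1** (James, Lyons and Peres [7, Theorem 3.1]). *Suppose that $\beta>1$ and that, for some constants $a,b>0$,*

$$
\frac{a}{k(\log k)^\beta}\le r_k\le\frac{b}{k(\log k)^\beta}\qquad(k\ge2).
$$

*Then the chain is transient and almost surely has only finitely many cutpoints.*

The expected number of cutpoints is infinite, so a direct first-moment bound fails.

**Previous work.** The simplest earlier proof that I know is the original one. Starting from the gambler's ruin formula, it proceeds as follows.

1. Compute the probability that $j$ is a cutpoint, given that a later site $k$ is one.
2. Observe that this probability is unchanged by further conditioning on the future of the chain.
3. Divide the states into dyadic blocks. Bound from below the expected number of cutpoints in two adjacent blocks by conditioning on the last cutpoint in the upper block.
4. Compare this with the unconditional expectation, to bound the probability that a block contains a cutpoint.
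5. Apply the Borel–Cantelli lemma.

Csáki, Földes and Révész [4, §3] use the same scheme to prove finiteness when $(r_k)$ is summable and nonincreasing and $\sum_{k\ge2} r_k/(t_k\log k)<\infty$, where $t_k=\sum_{j\ge k}r_j$. Benjamini, Gurel-Gurevich and Schramm [1, Lemma 3] also use it, in constructing a graph of bounded degree on which the walk has finitely many cutpoints. Benjamini and Hermon [2, Proposition 6.2] revisit the case $\beta=2$ using doubly exponential blocks. Lo, Menshikov and Wade [8] and Tang and Wang [10] treat Markov chains with longer jumps. In the other direction, Halberstam and Hutchcroft [6] give a general condition for infinitely many cutpoints.

**What is new.** Section 2 proves Theorem 1 in full, with one identity replacing steps 1–5. The identity comes from a single application of the strong Markov property at a hitting time. The proof needs no joint probabilities of cutpoints, no conditioning on the future, no counting of cutpoints, no block decomposition and no Borel–Cantelli lemma. It shares with [7] the gambler's ruin formula and the factor $\log k$ gained from a harmonic sum.

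Section 3 is not needed for Theorem 1. It shows that the argument gives the correct order for the tail of the last cutpoint, and an exact criterion for all birth-and-death chains of the form above. It also removes the Markov assumption from the finiteness theorem of [8].

The use of a renewal identity to gain a logarithm goes back to Dvoretzky and Erdős [5]. The argument is also related in spirit to the proofs by Burdzy [3] and Peres [9] that Brownian motion has no points of increase.

## 2. Proof of Theorem 1

By the gambler's ruin formula, the chain started at $k+1$ visits $n+1$ before $k$ with probability

$$
h(k,n)=\frac{r_k}{r_k+\dots+r_n}\qquad(k\le n).
$$

(The formula holds because $x\mapsto\sum_{j<x}r_j$ is harmonic on $\{2,3,\dots\}$.) Letting $n\to\infty$, the probability of never visiting $k$ is $h(k,\infty)=r_k/\sum_{j\ge k}r_j>0$. So the chain is transient and tends to infinity. In particular, a state $k\ge S_0$ is a cutpoint exactly when the chain never steps from $k+1$ to $k$.

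**The identity.** Fix an integer $N\ge\max(2,S_0)$. For $n>N$, let $T_n$ be the time of the first visit to $n+1$, and put $T_\infty=\infty$. For $N<n\le\infty$, define

$$
K_n=\min\{k>N:\text{ the chain makes no step from $k+1$ to $k$ before time }T_n\},
$$

with $\min\emptyset=\infty$. Then $K_\infty$ is the first cutpoint beyond $N$, while $K_n\le n$ for finite $n$.

Let $k$ be an integer with $N<k\le n$. We have $K_n=k$ if and only if $K_k=k$ and the chain stays above $k$ during $[T_k,T_n)$. Indeed, while the chain stays above $k$, it crosses no lower edge. Put $q_k=\mathbf P(K_k=k)$. The strong Markov property at $T_k$ gives

$$
\mathbf P(K_n=k)=q_k\,h(k,n).
$$

Summing over $k$, we obtain

$$
\sum_{k=N+1}^{n}q_k\,h(k,n)=1\quad(N<n<\infty),
\qquad
\sum_{k>N}q_k\,h(k,\infty)=\mathbf P(K_\infty<\infty).
\tag{1}
$$

**Averaging over $n$.** Let $k\ge2$. The hypothesis gives $r_j\le(b/a)r_k$ for $j\ge k$. Comparison with an integral gives $\sum_{j\ge k}r_j\ge a(\log k)^{1-\beta}/(\beta-1)$. Hence

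$$
h(k,n)\ge\frac{a/b}{n-k+1},\qquad h(k,\infty)\le\frac{(\beta-1)\,b/a}{k\log k}.
$$

Take the weights $w_n=1/(n\log^2n)$, and put $C=8(\beta-1)(b/a)^2$. Keeping only the first $k$ terms of the series below, we get

$$
\sum_{n\ge k}w_n\,h(k,n)\ \ge\ \frac ab\,w_{2k}\Big(1+\frac12+\dots+\frac1k\Big)\ \ge\ \frac{a/b}{8k\log k}\ \ge\ \frac{h(k,\infty)}{C}.
\tag{2}
$$

Multiply (2) by $q_k$, sum over $k>N$, and use (1):

$$
\mathbf P(\text{some cutpoint exceeds }N)\ \le\ C\sum_{n>N}w_n\sum_{k=N+1}^nq_k\,h(k,n)\ =\ C\sum_{n>N}w_n\ \le\ \frac{C}{\log N}.
\tag{3}
$$

Letting $N\to\infty$ proves the theorem. ∎

## 3. Complements

### 3.1. The bound has the right order

**Proposition 2.** *Under the hypotheses of Theorem 1, $\mathbf P(\text{some cutpoint exceeds }N)\asymp1/\log N$ as $N\to\infty$.*

The upper bound is (3). It also follows, up to a constant, from the block estimate in [7].

*Proof of the lower bound.* For $k\le n\le2k$ we have $r_n\asymp r_k$, so $h(k,n)=O(1/(n-k+1))$. For $n>2k$ we have $h(k,n)\le h(k,2k)=O(1/k)$. Therefore

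$$
\sum_{n\ge k}w_nh(k,n)=O\Big(w_k\log k+\frac1k\sum_{n>2k}w_n\Big)=O\Big(\frac1{k\log k}\Big).
$$

Since $h(k,\infty)\asymp1/(k\log k)$, inequality (2) can be reversed up to a constant. Multiplying by $q_k$ and using (1) as before, we find that the probability is at least a constant times $\sum_{n>N}w_n\ge1/\log(N+1)$. ∎

### 3.2. Suitable weights exist whenever the conclusion holds

**Proposition 3.** *Let $(r_k)$ be any positive summable sequence, and start the chain at $1$. There are almost surely finitely many cutpoints if and only if some summable sequence $v_n\ge0$ satisfies*

$$
h(k,\infty)\le\sum_{n\ge k}v_n\,h(k,n)\qquad\text{for all large }k.
\tag{4}
$$

*Proof.* The derivation of (1) used only the summability of $(r_k)$. If (4) holds, then for large $N$ the calculation in (3) bounds the probability of a cutpoint beyond $N$ by $\sum_{n>N}v_n$, which tends to $0$.

Conversely, suppose there are almost surely finitely many cutpoints. Let $L_n$ be the event that $n$ is the last one, and put $v_n=\mathbf P(L_n)$. Then $\sum_n v_n\le1$.

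On $L_n$, a state $k\le n$ is a cutpoint exactly when the chain makes no step from $k+1$ to $k$ before its first visit to $n+1$. The latter event has probability $h(k,n)$. It is independent of $L_n$, which depends only on the path after that visit. Hence

$$
h(k,\infty)=\mathbf P(k\text{ is a cutpoint})=\sum_{n\ge k}v_n\,h(k,n).\qquad ∎
$$

### 3.3. The Markov assumption can be dropped

Because the argument conditions only on the past, it extends to adapted processes. We phrase the extension in terms of successive attempts, as in Burdzy [3].

For a real-valued process $(X_m)$, call $m$ a *record time* if $X_m=\max_{l\le m}X_l$. Following [8], call $X_m$ a *cutpoint* if $m$ is a record time and $X_l>X_m$ for all $l>m$. Write $\Delta_m=X_{m+1}-X_m$.

**Proposition 4.** *Let $(X_m)$ be a nonnegative process adapted to $(\mathcal F_m)$, with $|\Delta_m|\le B$ for a constant $B$, and $\limsup_m X_m=\infty$ almost surely. Suppose there are constants $x_*\ge2$, $\varepsilon>0$ and $A<\infty$ such that, for every $m$, on $\{X_m\ge x_*\}$:*

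- *(i) $\mathbf E[\Delta_m\mid\mathcal F_m]\ge0$;*
- *(ii) $\mathbf P(\Delta_m\ge\varepsilon\mid\mathcal F_m)\ge\varepsilon$;*
- *(iii) $\mathbf P(X_l>X_m\text{ for all }l>m\mid\mathcal F_m)\le A/(X_m\log X_m)$.*

*Then almost surely there are only finitely many cutpoints.*

*Proof.* Fix $N\ge x_*$, and let $\sigma_1$ be the first time at which $X\ge N$. Attempt $i$ starts at time $\sigma_i$, at height $x_i=X_{\sigma_i}$. It ends at the first time $\tau_i>\sigma_i$ at which $X\le x_i$. If $\tau_i<\infty$, let $\sigma_{i+1}$ be the first record time at or after $\tau_i$. Otherwise no more attempts are made. Sums over $i$ below run over the attempts that are made.

Every record time $m\ge\sigma_1$ lies in some interval $[\sigma_i,\tau_i)$. If $X_m$ is a cutpoint, then this $\tau_i$ is infinite. So (iii) gives

$$
\mathbf P(\text{some cutpoint is at least }N)\le A\;\mathbf E\sum_i\frac1{x_i\log x_i}.
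\tag{5}
$$

Let $M_i\le\infty$ be the supremum of $X$ during attempt $i$, and fix $y>0$. By (ii), the first step of the attempt is at least $\varepsilon$ with conditional probability at least $\varepsilon$. After such a step, stop $X$ as soon as it lies outside $(x_i,x_i+y]$, which happens almost surely. By (i), the stopped process $X-x_i$ is a bounded submartingale. It starts at $\varepsilon$ or more. Its final value is at most $y+B$ after an exit above, and at most $0$ after an exit below. Optional stopping therefore gives

$$
\mathbf P(M_i>x_i+y\mid\mathcal F_{\sigma_i})\ge\frac{\varepsilon^2}{y+B}.
$$

With $w(u)=1/(u\log^2u)$, it follows that

$$
\mathbf E\Big[\int_{x_i}^{M_i}w(u)\,du\ \Big|\ \mathcal F_{\sigma_i}\Big]\ \ge\ w(2x_i)\int_0^{x_i}\frac{\varepsilon^2\,dy}{y+B}\ \ge\ \frac{c}{x_i\log x_i},
$$

where $c>0$ depends only on $\varepsilon$ and $B$.

Since $x_{i+1}\ge M_i$, the intervals $[x_i,M_i)$ are disjoint subsets of $[N,\infty)$. Also $\int_N^\infty w(u)\,du=1/\log N$. Hence the right side of (5) is at most $A/(c\log N)$, and the set of cutpoints is almost surely bounded. The running maximum of $X$ tends to infinity, so only finitely many record times have height below any given bound. The set of cutpoints is therefore finite. ∎

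To compare with [8], let $X$ be nonnegative and adapted, with bounded increments and $\limsup_m X_m=\infty$. Suppose that, when $X_m$ is large,

$$
0\le\mathbf E[\Delta_m\mid\mathcal F_m]\le\mu_1(X_m),\qquad \mathbf E[\Delta_m^2\mid\mathcal F_m]\ge\mu_2(X_m).
$$

Here $\mu_1,\mu_2$ are functions with $\liminf_{x\to\infty}\mu_2(x)>0$ and $2x\mu_1(x)-\mu_2(x)\le D/\log x$ for a constant $D$ and all large $x$.

Then (i) holds by assumption. Lemma 4.1 of [8] gives (ii). Lemma 4.4(a) of [8], applied at time $m+1$ and level $\lfloor X_m\rfloor$, gives (iii). Neither lemma uses the Markov property. So Proposition 4 yields the conclusion of [8, Theorem 1.3] without that theorem's assumption that $X$ is a Markov chain on a uniformly locally finite state space.
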